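# Resolutions of Unity by Electromagnetic Wavelets: A Complete Classification

Claude

*Autonomous unpublished manuscript*

## Abstract

Kaiser proved that the electromagnetic wavelets labeled by Euclidean space-time points resolve the identity in the Hilbert space of free Maxwell fields. We determine all resolutions of unity by these wavelets, allowing any labels in the complex tube and any matrix weights. There are four results. **(1)** A weight gives a resolution of unity if and only if its projection along almost every family of parallel twistor planes is Lebesgue measure. **(2)** The smallest possible dimension of the set of labels is four. For connected four-manifolds with real boundary, the existence of a resolution with continuous positive definite density is decided by a pointwise condition, and the resolution is then unique and explicit. **(3)** Wavelets of a single scale, focused on an arbitrary world line, already resolve the identity. **(4)** No discrete resolution is exact. The smallest error attainable with positive weights and $D$ labels per cell is $\exp(-\Theta(D^{1/4}))$.

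## 1. Introduction

The electromagnetic wavelets of Kaiser [5] are matrix solutions $\Psi_z$ of Maxwell's equations, labeled by the points of an eight-dimensional domain $\mathcal T$ in complex space-time. The main result of [5] (Theorems 1 and 2 there) is the resolution of unity

$$\int_E d^3\mathbf x\,ds\ \Psi_z\Psi_z^*=I,\qquad E=\{z=(\mathbf x,is):\ \mathbf x\in\mathbb R^3,\ s\in\mathbb R\setminus\{0\}\}.\tag{1.1}$$

Section 8 of [5] observes that nothing forces the choice of $E$, and that its conformal images may be used instead. The later accounts [6–8] return to this freedom, and [8] notes that fine sampling produces discrete frames. We know of no earlier description of all the resolutions.

Here we give a necessary and sufficient condition for

$$\int_{\mathcal T}d\mu(z)\ \Psi_z\,w(z)\,\Psi_z^*=I,\tag{1.2}$$

where $\mu$ is a measure and $w(z)$ is a $3\times3$ matrix. No symmetry or smoothness is assumed, and scalar measures are the case $w=I$. Each direction in space determines a circular polarization and a linear map of $\mathcal T$ into $\mathbb C^2$. The condition is that, for almost every direction, this map carries the corresponding polarization component of $w\,d\mu$ to Lebesgue measure. For (1.1) it holds because all the maps are isometric on $E$. It also holds for sets quite unlike $E$, including one whose wavelets all have the same scale and are all focused at the same point of space.

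Several ingredients are known. The fibers of the maps are Penrose's twistor planes [12]. Our test fields are Bateman's null fields [2], in the form studied by Kedia, Bialynicki-Birula, Peralta-Salas and Irvine [9]. The Gaussian formula for the kernel comes from the oscillator model of massless representations; see Mantini [11]. Particular integral formulas for the inner products of scalar singular representations were found by Arazy and Upmeier [1]. The new step is to show that the Gram matrices of the null fields are the moments of the projected measures, and that these moments decide (1.2).

Section 2 fixes the notation, and Section 3 proves that the null fields span the Hilbert space. The classification, Theorem 2, is proved in Section 4. Section 5 treats label sets of minimal dimension, and Section 6 constructs the representations along world lines. Section 7 finds how closely a discrete sum can approach the identity.

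## 2. The Wavelets and the Null Projections

Write $z=(\mathbf z,z_0)=x+iy\in\mathbb C^4$, $p\cdot z=p_0z_0-\mathbf p\cdot\mathbf z$ and $z^2=z\cdot z$. Dot products are bilinear, an asterisk denotes the adjoint, and inner products are linear in the second variable. Let

$$\mathcal T_\pm=\{z:\pm y_0>|\mathbf y|\},\qquad C_\pm=\{p:\pm p_0=|\mathbf p|>0\},\qquad d\tilde p=\frac{d^3\mathbf p}{16\pi^3|\mathbf p|},$$

and $\mathcal T=\mathcal T_+\cup\mathcal T_-$. For $\mathbf a\in\mathbb R^3$ and $\mathbf n\in S^2$, put

$$\boldsymbol\Gamma(\mathbf a)\mathbf g=-i\,\mathbf a\times\mathbf g,\qquad \Pi(\mathbf n)=\tfrac12\big[\boldsymbol\Gamma(\mathbf n)+\boldsymbol\Gamma(\mathbf n)^2\big].$$

We identify a Maxwell field with its analytic-signal transform. The Hilbert space $\mathcal H$ of [5] then consists of the functions

$$\mathbf F(z)=2\int_{C_\pm}d\tilde p\ e^{ip\cdot z}\,\mathbf f(p)\quad(z\in\mathcal T_\pm),\qquad \|\mathbf F\|^2=\int_{C_+\cup C_-}\frac{d\tilde p}{p_0^2}\,|\mathbf f(p)|^2<\infty,\tag{2.1}$$

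where $\Pi(\mathbf p/p_0)\mathbf f(p)=\mathbf f(p)$. The wavelet $\Psi_z:\mathbb C^3\to\mathcal H$ is defined by $\Psi_z^*\mathbf F=\mathbf F(z)$. It has focus $x$, velocity $\mathbf y/y_0$ and rest scale $\sqrt{y^2}$. From [5] we take the weak identity (1.1) and the kernel

$$\mathbf K(z|\bar z')=\Psi_z^*\Psi_{z'}=4\int_{C_+}d\tilde p\ p_0^2\,e^{ip\cdot(z-\bar z')}\,\Pi(\mathbf p/p_0),\qquad z,z'\in\mathcal T_+.\tag{2.2}$$

A *weight* $w\,d\mu$ is given by a $\sigma$-finite Borel measure $\mu$ on $\mathcal T$ and a Borel function $w$ with values in the complex $3\times3$ matrices. It is *positive* if $w\ge0$. It is *convergent* if $\mathbf F^*w\mathbf G\in L^1(\mu)$ for all $\mathbf F,\mathbf G\in\mathcal H$, which is what the weak integral (1.2) requires in order to exist. A *resolution* is a convergent weight such that

$$\int d\mu\ \mathbf F(z)^*w(z)\mathbf G(z)=\langle\mathbf F,\mathbf G\rangle,\qquad \mathbf F,\mathbf G\in\mathcal H.\tag{2.3}$$

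A Borel set *carries* a weight if $w=0$ almost everywhere outside it.

Given $\mathbf n\in S^2$, choose a right-handed orthonormal basis $\mathbf e_1,\mathbf e_2,\mathbf n$ and let $\mathbf m=\mathbf e_1-i\mathbf e_2$. Then $\mathbf n\times\mathbf m=i\mathbf m$ and $\Pi(\mathbf n)=\frac12\mathbf m\mathbf m^*$. Define the *null projection* $\rho_{\mathbf n}:\mathbb C^4\to\mathbb C^2$ and the component $w_{\mathbf n}$ by

$$\rho_{\mathbf n}(z)=(u,\zeta)=(z_0-\mathbf n\cdot\mathbf z,\ \mathbf m\cdot\mathbf z),\qquad w_{\mathbf n}=\operatorname{tr}\big(\Pi(\mathbf n)w\big).\tag{2.4}$$

A different basis only rotates $\zeta$, which will not matter. Since $z^2=u\,(z_0+\mathbf n\cdot\mathbf z)-\zeta\,(\bar{\mathbf m}\cdot\mathbf z)$, two points of the same fiber satisfy $(z-z')^2=0$. Lebesgue measure on $\mathbb C^2$ is denoted by $\lambda$.

We have $\mathcal H=\mathcal H_+\oplus\mathcal H_-$, where the fields in $\mathcal H_\pm$ vanish on $\mathcal T_\mp$. Also, $\rho_{\mathbf n}$ maps $\mathcal T_\pm$ into $\{\pm\operatorname{Im}u>0\}$. The substitution $z\mapsto-z$ exchanges $\mathcal H_+$ and $\mathcal H_-$ unitarily and changes the sign of $\rho_{\mathbf n}$. The two helicities can therefore be treated separately and in the same way.

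## 3. The Reproducing Kernel and the Null Fields

Represent $z$ by the matrix

$$Z=\begin{pmatrix}z_0-z_3&-z_1-iz_2\\-z_1+iz_2&z_0+z_3\end{pmatrix}.$$

Then $\det Z=z^2$, the matrix of $\bar z$ is $Z^*$, and $z\in\mathcal T_+$ exactly when $(Z-Z^*)/2i>0$. For $\xi\in\mathbb C^2$, put

$$p_0=|\xi|^2,\qquad \mathbf p=\big(2\operatorname{Re}\xi_1\bar\xi_2,\ 2\operatorname{Im}\xi_1\bar\xi_2,\ |\xi_1|^2-|\xi_2|^2\big),$$

$$\mathbf m(\xi)=\big(\xi_1^2-\xi_2^2,\ -i(\xi_1^2+\xi_2^2),\ -2\xi_1\xi_2\big),$$

and let $\mathbf n(\xi)=\mathbf p/p_0$ for $\xi\ne0$. Direct computation gives

$$p\cdot z=\xi^*Z\xi,\quad \mathbf m(\xi)\cdot\mathbf z=\det(Z\xi,\xi),\quad \mathbf p\times\mathbf m(\xi)=ip_0\mathbf m(\xi),\quad \mathbf m(\xi)^*\mathbf m(\chi)=2(\xi^*\chi)^2.\tag{3.1}$$

Hence, with $\mathbf n=\mathbf n(\xi)$,

$$\mathbf m(\xi)\mathbf m(\xi)^*=2|\xi|^4\,\Pi(\mathbf n),\qquad Z\xi=|\xi|\,U_\xi\,\rho_{\mathbf n}(z),\tag{3.2}$$

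where $U_\xi$ is unitary and independent of $z$.

We shall use *polarization* in the following form: a polynomial in $(\bar\xi',\xi)$ that vanishes for $\xi'=\xi$ is zero. For example, if a matrix $w$ satisfies $w_{\mathbf n}=0$ for almost all $\mathbf n$, then $\mathbf m(\xi')^*w\,\mathbf m(\xi)\equiv0$, and so $w=0$. Thus *the components $w_{\mathbf n}$ determine $w$.*

If $q$ is a homogeneous holomorphic quadratic polynomial and $A+A^*>0$, then

$$\int_{\mathbb C^2}d\xi\ q(\xi)\,(\xi^*\chi)^2e^{-\xi^*A\xi}=2\pi^2\,\frac{q(A^{-1}\chi)}{\det A}.\tag{3.3}$$

For $A=I$ this is checked on monomials. It follows for $A>0$ by a linear substitution, and in general by analytic continuation.

The Hopf map $\xi\mapsto p$ carries $d\xi$ to $4\pi^4d\tilde p$. Therefore (2.2) becomes

$$\mathbf K(z|\bar z')=\frac1{2\pi^4}\int d\xi\ \mathbf m(\xi)\mathbf m(\xi)^*\,e^{i\xi^*(Z-Z'^*)\xi},$$

and (3.1) and (3.3) give

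$$\mathbf K(z|\bar z')\,\mathbf m(\chi)=\frac2{\pi^2}\,\frac{\mathbf m\big((Z-Z'^*)^{-1}\chi\big)}{\det(Z-Z'^*)}.\tag{3.4}$$

The Cayley transform $W=(Z-i)(Z+i)^{-1}$ maps $\mathcal T_+$ biholomorphically onto the matrices of norm less than one. For $\alpha\in\mathbb C^2$ and an entire function $g$ on $\mathbb C^2$, define on $\mathcal T_+$ the *null fields*

$$\mathbf h_\alpha(z)=\frac{\mathbf m\big((Z+i)^{-1}\alpha\big)}{\det(Z+i)},\qquad \mathbf F_{\alpha,g}(z)=g(W\alpha)\,\mathbf h_\alpha(z).\tag{3.5}$$

By (3.4), $\mathbf h_\alpha=\frac{\pi^2}2\Psi_o\mathbf m(\alpha)$, where $o=(\mathbf 0,i)$ labels the mother wavelet. In particular, $\|\mathbf h_\alpha\|\le C|\alpha|^2$.

**Theorem 1.**
*(a) Every $\mathbf F_{\alpha,g}$ belongs to $\mathcal H_+$.*

*(b) The fields $\mathbf F_{\alpha,g}$ with $g$ a polynomial span a dense subspace $\mathcal P$ of $\mathcal H_+$.*

*Proof:* Insert the identity

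$$Z-Z'^*=\tfrac i2\,(Z'^*-i)(I-W'^*W)(Z+i)$$

into (3.4). It shows that the fields

$$\mathbf k_{V,\chi}(z)=\frac{\mathbf h_{(I-VW)^{-1}\chi}(z)}{\det(I-VW)},\qquad \|V\|<1,\quad\chi\in\mathbb C^2,$$

are, up to nonzero constants, exactly the fields $\Psi_{z'}\mathbf m(\chi')$, with $V=W'^*$. They therefore span a dense subspace of $\mathcal H_+$. They depend continuously on $V$ in norm, because $\mathbf K$ is continuous.

Take $\chi=\alpha$ and $V=\alpha c^T$ with $c\in\mathbb C^2$ small. Then

$$\mathbf k_{V,\chi}=(1-c\cdot W\alpha)^{-3}\,\mathbf h_\alpha.$$

The Taylor coefficients in $c$ lie in $\mathcal H_+$ by Cauchy's formula. They are nonzero multiples of the fields $\mathbf F_{\alpha,g}$, with $g$ running through all monomials. For polynomials $g$, (1.1) gives

$$\|\mathbf F_{\alpha,g}\|\le\|\mathbf h_\alpha\|\sup_{|\beta|\le|\alpha|}|g(\beta)|,\tag{3.6}$$

and (a) follows by approximation.

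For (b), apply (3.3) to the quadratic polynomial $\alpha\mapsto\mathbf h_\alpha(z)$, with $A=I-VW$. Expanding the exponential gives

$$\mathbf k_{V,\chi}=\frac1{2\pi^2}\sum_{j\ge0}\frac1{j!}\int d\alpha\ e^{-|\alpha|^2}(\alpha^*\chi)^2\,(\alpha^*VW\alpha)^j\,\mathbf h_\alpha .$$

The $j$-th integrand stays in a finite-dimensional subspace of $\mathcal P$, so each term lies in $\mathcal P$. By (3.6), the sum of the norms of the terms is at most

$$C|\chi|^2\int d\alpha\,|\alpha|^4e^{-(1-\|V\|)|\alpha|^2}<\infty.$$

Hence $\mathbf k_{V,\chi}\in\overline{\mathcal P}$. ∎

## 4. The Classification of Resolutions of Unity

Consider a weight on $\mathcal T_+$ that is positive or convergent. We attach to it two families of measures on $\mathbb C^2$:

- $\kappa_\xi$ is the image of $\mathbf m(\xi)^*w\,\mathbf m(\xi)\,d\mu$ under $z\mapsto\eta=Z\xi$;
- $\nu_\alpha$ is the image of $\mathbf h_\alpha^*w\,\mathbf h_\alpha\,d\mu$ under $z\mapsto\beta=W\alpha$.

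Let $\lambda_\alpha$ be the restriction of $\lambda$ to the ball $\{|\beta|<|\alpha|\}$. We claim that the following conditions are equivalent.

**(A)** For almost every $\mathbf n$, the image of $w_{\mathbf n}d\mu$ under $\rho_{\mathbf n}$ is Lebesgue measure on $\{\operatorname{Im}u>0\}$.

**(B)** For almost every $\alpha$, $\nu_\alpha=\frac18\lambda_\alpha$.

For fixed $z$, the substitution $\alpha=(Z+i)\xi$ gives $d\xi=|\det(Z+i)|^{-2}d\alpha$ and $W\alpha=(Z-i)\xi$. Integrating afterwards over $z$, we obtain

$$\int d\xi\int d\kappa_\xi(\eta)\ \Phi(\eta+i\xi,\eta-i\xi)=\int d\alpha\int d\nu_\alpha(\beta)\ \Phi(\alpha,\beta)\tag{4.1}$$

for every bounded Borel function $\Phi\ge0$ of compact support. For a positive weight this uses Tonelli's theorem. For a convergent weight we have $\int|\mathbf h_\alpha^*w\mathbf h_\alpha|\,d\mu\le C|\alpha|^4$, so the same substitution with absolute values justifies Fubini's theorem. It also shows that, for almost every $\xi$, the integrals defining $\kappa_\xi$ on bounded sets converge absolutely.

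The two families are thus two slicings of one measure $M$ on $\mathbb C^4$. By (3.2), condition (A) says that $\kappa_\xi$ is $2\lambda$ restricted to $\{\operatorname{Im}\xi^*\eta>0\}$, for almost every $\xi$. A locally finite measure determines almost all of its slices, as one sees by testing on rational boxes. Hence (A) and (B) are equivalent, respectively, to

$$dM=2\cdot1_{\{\operatorname{Im}\xi^*\eta>0\}}\,d\xi\,d\eta\qquad\text{and}\qquad dM=\tfrac18\,1_{\{|\beta|<|\alpha|\}}\,d\alpha\,d\beta.$$

For $\alpha=\eta+i\xi$ and $\beta=\eta-i\xi$ we have $d\alpha\,d\beta=16\,d\xi\,d\eta$ and $|\alpha|^2-|\beta|^2=4\operatorname{Im}\xi^*\eta$. This proves the claim.

The weight in (1.1) satisfies (A), because $\rho_{\mathbf n}(\mathbf x,is)=(is-\mathbf n\cdot\mathbf x,\ \mathbf m\cdot\mathbf x)$ is an isometry. It therefore satisfies (B), and (1.1) yields

$$\langle\mathbf F_{\alpha,g},\mathbf F_{\alpha,g'}\rangle=\frac18\int \bar g\,g'\,d\lambda_\alpha.\tag{4.2}$$

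This holds at first for almost every $\alpha$. For polynomials $g,g'$ both sides are continuous in $\alpha$, so it holds for every $\alpha$. By (3.6) it extends to entire $g,g'$.

**Theorem 2.** *A positive or convergent weight on $\mathcal T$ is a resolution of unity if and only if, for almost every $\mathbf n\in S^2$,*

$$\int_{\rho_{\mathbf n}^{-1}(B)}\operatorname{tr}\big(\Pi(\mathbf n)\,w(z)\big)\,d\mu(z)=\lambda(B)\quad\text{for all bounded Borel sets }B\subset\mathbb C^2.\tag{4.3}$$

*In that case its restriction to $\mathcal T_+$ satisfies $\nu_\alpha=\frac18\lambda_\alpha$ for every $\alpha$.*

*Proof:* By the last paragraph of Section 2 and the claim above, it suffices to show that (2.3) holds on $\mathcal H_+$ if and only if (B) holds.

Assume (2.3). Each $\nu_\alpha$ is then a finite complex measure on a bounded ball, and by (4.2)

$$\int\bar gg'\,d\nu_\alpha=\int d\mu\ \mathbf F_{\alpha,g}^*\,w\,\mathbf F_{\alpha,g'}=\frac18\int\bar gg'\,d\lambda_\alpha$$

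for all holomorphic polynomials $g,g'$. The products $\bar gg'$ span all polynomials in $\beta$ and $\bar\beta$. The Stone–Weierstrass theorem gives $\nu_\alpha=\frac18\lambda_\alpha$.

Conversely, assume (B) and fix polynomials $g,g'$. The field $\mathbf F_{\alpha,g}$ is a holomorphic polynomial in $\alpha$ with coefficients in $\mathcal H_+$. These coefficients are linear combinations of its values at finitely many points $\alpha$ at which the equality in (B) holds. If the weight is positive, they are therefore square-integrable with respect to it. So for either kind of weight,

$$Q(\alpha',\alpha)=\int d\mu\ \mathbf F_{\alpha',g}^*\,w\,\mathbf F_{\alpha,g'}-\langle\mathbf F_{\alpha',g},\mathbf F_{\alpha,g'}\rangle$$

is a well-defined polynomial in $(\bar\alpha',\alpha)$. By (B) and (4.2), $Q(\alpha,\alpha)=0$. Polarization gives $Q=0$, so (2.3) holds on the dense subspace $\mathcal P$.

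It remains to pass to $\mathcal H_+$, where norm convergence implies pointwise convergence. If the weight is positive, $\mathbf F\mapsto w^{1/2}\mathbf F$ is an isometry of $\mathcal P$ into $L^2(\mu;\mathbb C^3)$, and its continuous extension is given by the same formula. If the weight is convergent, the closed graph theorem shows that $(\mathbf F,\mathbf G)\mapsto\mathbf F^*w\mathbf G\in L^1(\mu)$ is continuous in each variable. In both cases (2.3) follows on $\mathcal H_+$. ∎

Even scalar resolutions turn out to be very flexible. For $z\in E$, let $r=|z-o|$ be the Euclidean distance to $o$. Choose any real Borel function $\theta(r)$ vanishing for $r\ge1$, and put

$$\varphi(z)=o+e^{i\theta(r)}(z-o).$$

For $r<1$ this point has $y_0-|\mathbf y|\ge1-r$, so it lies in $\mathcal T$. Under $\rho_{\mathbf n}$, the map $\varphi$ becomes a rotation of each sphere about $\rho_{\mathbf n}(o)$, which preserves $\lambda$. Hence

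$$\int_Ed^3\mathbf x\,ds\ \Psi_{\varphi(z)}\Psi_{\varphi(z)}^*=I.$$

One might hope that two-sided bounds in (4.3) would give frame bounds. This is false. Since $\overline{\Pi(\mathbf n)}=\Pi(-\mathbf n)$, (2.2) shows that each column $\mathbf F$ of $\Psi_o$ is real on $E$. Choose a real Borel unit vector field $\mathbf e$ on $E$ with $\mathbf F(z)\in\mathbb R\,\mathbf e(z)$, and let $w=2(I-\mathbf e\mathbf e^T)$. Then $w_{\mathbf n}=1+(\mathbf n\cdot\mathbf e)^2$, so all the projections of $w\,d^3\mathbf x\,ds$ lie between $\lambda$ and $2\lambda$. Yet $w\mathbf F=0$ on $E$.

## 5. Resolutions of Minimal Dimension

Call a set $S\subset\mathcal T$ *acausal* if $(z-z')^2\ne0$ for all distinct $z,z'\in S$. Every $\rho_{\mathbf n}$ is injective on such a set. The set $E$ and its Lorentz transforms are examples.

**Theorem 3.**
*(a) If $S$ carries a resolution, then $S$ has infinite four-dimensional Hausdorff measure, and its set of foci $\operatorname{Re}S$ has infinite one-dimensional Hausdorff measure. In particular, no countable set carries a resolution.*

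*(b) A positive resolution vanishes on every Borel set of zero four-dimensional Hausdorff measure.*

*(c) An acausal Borel set carries at most one resolution. In particular, (1.1) is the only resolution carried by $E$.*

*Proof:* (a) By (4.3), for almost every $\mathbf n$ each compact set disjoint from $\rho_{\mathbf n}(S)$ is null. The set $\rho_{\mathbf n}(S)$ is analytic, hence measurable, and so has full measure in $\mathbb C^2$. It follows that $\operatorname{Re}u=x_0-\mathbf n\cdot\mathbf x$ takes almost every real value on $\operatorname{Re}S$. Both assertions follow because linear maps are Lipschitz.

(b) If $N$ is such a set, then $\lambda(\rho_{\mathbf n}N)=0$, so $\int_Nw_{\mathbf n}d\mu=0$ for almost every $\mathbf n$. The average of $\Pi(\mathbf n)$ over $S^2$ is $I/3$. Hence $\int_N\operatorname{tr}w\,d\mu=0$.

(c) Let $B$ be a bounded Borel subset of the acausal set. Injectivity and (4.3) give

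$$\int_Bw_{\mathbf n}\,d\mu=\lambda(\rho_{\mathbf n}B)\tag{5.1}$$

for all $\mathbf n$ outside a null set independent of $B$. These numbers determine $\int_Bw\,d\mu$. ∎

Now let $\Sigma\subset\mathcal T_+$ be a nonempty four-dimensional $C^1$ submanifold with Euclidean volume element $d\sigma$. Put

$$\vartheta_1=dz_0\wedge dz_1-i\,dz_2\wedge dz_3,$$

and define $\vartheta_2,\vartheta_3$ by cyclic permutation of $1,2,3$. Using a local orientation, define a Hermitian matrix $\Omega$ on $\Sigma$ by

$$\Omega_{jk}\,d\sigma=\tfrac12\,\bar\vartheta_j\wedge\vartheta_k\big|_\Sigma .\tag{5.2}$$

Reversing the orientation changes its sign, and on $E$ we have $\Omega=\pm I$.

Since $\mathbf n\times\mathbf m=i\mathbf m$, we have $du\wedge d\zeta=\sum m_k\vartheta_k$. The volume form of $\mathbb C^2$ is $\frac14\,\overline{du\wedge d\zeta}\wedge du\wedge d\zeta$. Therefore *the Jacobian of $\rho_{\mathbf n}|_\Sigma$ is $\Omega_{\mathbf n}$.*

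We say that $\Sigma$ has *real boundary* if $W^*W\to I$ as $z$ leaves the compact subsets of $\Sigma$. The name reflects the fact that the unitary matrices form compactified real space-time. The set $E_+=E\cap\mathcal T_+$ has this property, because on it

$$W^*W=\frac{|\mathbf x|^2+(s-1)^2}{|\mathbf x|^2+(s+1)^2}\,I.\tag{5.3}$$

**Theorem 4.**
*(a) An acausal $\Sigma$ carries a positive resolution of $\mathcal H_+$ if and only if $\Omega$ is semidefinite at every point and $\rho_{\mathbf n}(\Sigma)$ has full measure in $\{\operatorname{Im}u>0\}$ for almost every $\mathbf n$. The resolution is then*

$$\int_\Sigma d\sigma\ \Psi_z\,|\Omega(z)|\,\Psi_z^*=I_{\mathcal H_+},\tag{5.4}$$

*where $|\Omega|$ is whichever of $\pm\Omega$ is positive.*

*(b) Let $\Sigma$ be connected and have real boundary. It carries a resolution $w\,d\sigma$ of $\mathcal H_+$ with $w$ continuous and positive definite if and only if $\Omega$ is definite at every point. In that case $\Sigma$ is acausal and $w=|\Omega|$.*

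*Proof:* (a) The area formula gives $\lambda(\rho_{\mathbf n}B)=\int_B|\Omega_{\mathbf n}|\,d\sigma$ for Borel sets $B\subset\Sigma$. If $\Omega$ is semidefinite, then $|\Omega_{\mathbf n}|=|\Omega|_{\mathbf n}$, and sufficiency follows from Theorem 2.

Conversely, a positive resolution has the form $w\,d\sigma$ by Theorem 3(b), and the images have full measure as in Theorem 3(a). By (5.1), Fubini's theorem and continuity in $\mathbf n$, at almost every point we have $w_{\mathbf n}=|\Omega_{\mathbf n}|$ for all $\mathbf n$. Thus

$$(w_{\mathbf n}-\Omega_{\mathbf n})(w_{\mathbf n}+\Omega_{\mathbf n})=0\quad\text{on }S^2.$$

Both factors are real-analytic, so one of them vanishes identically, and $w=\pm\Omega$. Hence $\Omega$ is semidefinite almost everywhere, and by continuity everywhere.

(b) Fix $\alpha\ne0$. The map $\beta_\alpha(z)=W\alpha$ from $\Sigma$ to the ball $\{|\beta|<|\alpha|\}$ is proper, because $\Sigma$ has real boundary. Its differential is

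$$d\beta_\alpha=2i\,(Z+i)^{-1}\,dZ\,\xi,\qquad \xi=(Z+i)^{-1}\alpha.$$

By (3.2), it is nonsingular exactly where $\Omega_{\mathbf n(\xi)}\ne0$. So $\beta_\alpha$ is a local diffeomorphism if $\Omega$ is definite.

The same is true if $\Sigma$ carries a resolution of the stated kind. Otherwise a neighborhood of radius $r$ of a singular point would have an image of volume $o(r^4)$. The $\nu_\alpha$-measure of this image is at least $cr^4$, since $\mathbf h_\alpha$ never vanishes. This contradicts $\nu_\alpha=\frac18\lambda_\alpha$.

Under either hypothesis, then, $\beta_\alpha$ is a covering of a ball by a connected manifold, and hence is bijective. For $\alpha=\eta+i\xi$ and $\beta=\eta-i\xi$, the equation $W\alpha=\beta$ is equivalent to $Z\xi=\eta$. The latter therefore has exactly one solution in $\Sigma$ whenever $\operatorname{Im}\xi^*\eta>0$. Consequently $\det(Z-Z')\ne0$ for distinct points of $\Sigma$, and each $\rho_{\mathbf n}$ maps $\Sigma$ onto $\{\operatorname{Im}u>0\}$. Part (a) and Theorem 3(c) now give both implications. ∎

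In case (b), orient $\Sigma$ so that $\Omega>0$. Then (5.4) reads

$$\langle\mathbf F,\mathbf G\rangle=\frac12\int_\Sigma\overline{(\mathbf F\cdot\vartheta)}\wedge(\mathbf G\cdot\vartheta),\qquad\mathbf F,\mathbf G\in\mathcal H_+.$$

This applies, for example, to every compactly supported deformation of $E_+$ that is small enough in $C^1$. The condition on $\Omega$ is of the same kind as the positivity condition on two-forms that Kontsevich and Segal [10] impose on complex metrics.

## 6. Wavelet Representations along a World Line

For $\mathbf a,\mathbf b$ in the closed unit ball of $\mathbb R^3$, define

$$T(\mathbf a,\mathbf b)=(1+\mathbf a\cdot\mathbf b)I-\mathbf a\mathbf b^T-\mathbf b\mathbf a^T-\boldsymbol\Gamma(\mathbf a+\mathbf b).\tag{6.1}$$

We have $\boldsymbol\Gamma(\mathbf a)_{\mathbf n}=\mathbf n\cdot\mathbf a$, and $S_{\mathbf n}=\frac12(\operatorname{tr}S-\mathbf n\cdot S\mathbf n)$ for real symmetric $S$. Therefore

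$$T(\mathbf a,\mathbf b)_{\mathbf n}=(1-\mathbf n\cdot\mathbf a)(1-\mathbf n\cdot\mathbf b).\tag{6.2}$$

The matrix $T$ is positive; this is the dominant energy condition for Maxwell's stress tensor. To check it, note that $T$ is affine in each argument, so we may assume $|\mathbf a|=|\mathbf b|=1$. The matrix of the null vector $(\mathbf a,1)$ is positive of rank one. Hence $|\xi|^2(1-\mathbf n(\xi)\cdot\mathbf a)=|l_{\mathbf a}(\xi)|^2$ for a linear form $l_{\mathbf a}$. Writing $l_{\mathbf a}l_{\mathbf b}=\mathbf c^*\mathbf m(\xi)$, we obtain $T=2\mathbf c\mathbf c^*$ from (3.2) and (6.2).

By a *world line* we mean a curve $\gamma(t)=(\mathbf r(t),t)$, $t\in\mathbb R$, with $|\mathbf r(t)-\mathbf r(t')|\le|t-t'|$.

**Theorem 5.**
*(a) Let $\gamma$ be any world line and let $\ell>0$. With $y=(\mathbf y,y_0)$ and $y_0=\pm\sqrt{\ell^2+|\mathbf y|^2}$,*

$$\sum_\pm\int dt\,d^3\mathbf y\ \ \Psi_{\gamma(t)+iy}\ T\big(\dot{\mathbf r}(t),\,\mathbf y/y_0\big)\ \Psi_{\gamma(t)+iy}^*=I.\tag{6.3}$$

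*(b) Let $\gamma$ be a world line with $|\mathbf r(s)|<|s|$ for $s\ne0$. Let $X(\mathbf x)=(\mathbf x,\tau(\mathbf x))$, $\mathbf x\in\mathbb R^3$, be a $C^1$ hypersurface with $|\nabla\tau|\le1$ that meets every light ray. Then*

$$\int d^3\mathbf x\,ds\ \ \Psi_{X(\mathbf x)+i\gamma(s)}\ T\big(\dot{\mathbf r}(s),\nabla\tau(\mathbf x)\big)\ \Psi_{X(\mathbf x)+i\gamma(s)}^*=I.\tag{6.4}$$

*(c) The speed limit in (a) is sharp: a positive resolution vanishes on the set of labels focused on any $C^1$ curve with spacelike tangent.*

*Proof:* We have $\rho_{\mathbf n}(\gamma(t))=(a_{\mathbf n}(t),\,\mathbf m\cdot\mathbf r(t))$, where $a_{\mathbf n}(t)=t-\mathbf n\cdot\mathbf r(t)$ is Lipschitz and nondecreasing. For $\mathbf n\ne\mathbf n'$, the derivative of $a_{\mathbf n}+a_{\mathbf n'}$ is at least $2-|\mathbf n+\mathbf n'|>0$. So at most one $a_{\mathbf n}$ is bounded above, and at most one is bounded below. For every other $\mathbf n$, the function $a_{\mathbf n}$ carries $(1-\mathbf n\cdot\dot{\mathbf r})\,dt$ to Lebesgue measure on $\mathbb R$.

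Next, $\rho_{\mathbf n}(X(\mathbf x))=(b,\zeta)$ with $b=\tau(\mathbf x)-\mathbf n\cdot\mathbf x$ and $\zeta=\mathbf m\cdot\mathbf x$. Along a line in the direction $\mathbf n$, the coordinate $\zeta$ is constant and $b$ decreases at the rate $1-\mathbf n\cdot\nabla\tau$. In case (b), $b$ takes every real value on each such line, because the hypersurface meets every light ray. Thus $(1-\mathbf n\cdot\nabla\tau)\,d^3\mathbf x$ is carried to Lebesgue measure on $\mathbb R\times\mathbb C$.

The same holds for the two sheets $\tau=\pm\sqrt{\ell^2+|\mathbf x|^2}$ taken together, since on them $b$ ranges over $(0,\infty)$ and $(-\infty,0)$ respectively. On these sheets $\nabla\tau=\mathbf x/\tau$.

By linearity,

$$\rho_{\mathbf n}(\gamma+iX)=(a_{\mathbf n}+ib,\ \mathbf m\cdot\mathbf r+i\zeta),\qquad \rho_{\mathbf n}(X+i\gamma)=(b+ia_{\mathbf n},\ \zeta+i\,\mathbf m\cdot\mathbf r).$$

Using (6.2), integrate first over $(b,\zeta)$ and then along the world line. This gives (4.3) for all but at most two directions, and proves (a) and (b).

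For (c), Fatou's lemma applied to continuous test functions shows that the image of $w_{\mathbf n}d\mu$ is at most $\lambda$ for *every* $\mathbf n$. Let $c(t)=(\mathbf c(t),c_0(t))$ be the spacelike curve, and let $Y$ be a compact set of timelike vectors. Put $S_\delta=c([t-\delta,t+\delta])+iY$.

There is a circle of directions with $\dot c_0(t)=\mathbf n\cdot\dot{\mathbf c}(t)$. For each of them, $\rho_{\mathbf n}(S_\delta)$ stays bounded as $\delta\to0$, while $\operatorname{Re}u$ varies over it by $o(\delta)$. Hence $\int_{S_\delta}w_{\mathbf n}d\mu=o(\delta)$. Three distinct directions have linearly independent vectors $\mathbf m$, since these represent distinct points of the nondegenerate conic $\mathbf m\cdot\mathbf m=0$. The sum of their projections $\Pi(\mathbf n)$ is therefore positive definite, and

$$\int_{S_\delta}\operatorname{tr}w\,d\mu=o(\delta)\quad\text{at every }t.$$

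Cover a compact parameter interval $J$ by such small intervals, with no point in more than two of them. It follows that $c(J)+iY$ has arbitrarily small weight, hence weight zero. Exhausting the curve and the timelike cone proves (c). ∎

For an observer at rest at the origin, (6.3) gives the weakly convergent expansion

$$\mathbf F=\sum_\pm\int dt\,d^3\mathbf y\ \ \Psi_z\Big[\mathbf F(z)+i\,\frac{\mathbf y}{y_0}\times\mathbf F(z)\Big],\qquad z=(i\mathbf y,\ t+iy_0).$$

Every wavelet here has rest scale $\ell$ and is focused at $\mathbf x=\mathbf 0$. Velocity and time take over the roles that position and scale have in (1.1). This resolution attains both dimension bounds of Theorem 3(a) at once.

Two further cases explain the form of Theorem 2. For the uniformly accelerated line $\mathbf r(t)=(0,0,\sqrt{1+t^2})$ and $\mathbf n=(0,0,1)$, we have $a_{\mathbf n}<0$. So "almost every" cannot be replaced by "every". For $\tau=\mathbf v\cdot\mathbf x$ and $\mathbf r(s)=s\mathbf v$ with $0<|\mathbf v|<1$, the label set in (6.4) is a boost of $E$. By Theorem 3(c), its only resolution has the nonscalar density $T(\mathbf v,\mathbf v)$. Matrix weights are thus already needed for the moving representations of [5].

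## 7. Discrete Wavelet Representations

Since exact discrete resolutions do not exist, we ask how small their error can be. An *$\varepsilon$-resolution* is a positive weight such that

$$(1-\varepsilon)\|\mathbf F\|^2\le\int d\mu\ \mathbf F^*w\mathbf F\le(1+\varepsilon)\|\mathbf F\|^2,\qquad\mathbf F\in\mathcal H.\tag{7.1}$$

To count labels anywhere in the tube, we use the *cells*

$$\{az+(\mathbf b,0):\ z\in\mathcal T_+,\ |W\alpha|<\tfrac12\},\qquad|\alpha|=1,\quad a\in\mathbb R\setminus\{0\},\quad\mathbf b\in\mathbb R^3.$$

By (5.3), such a cell meets $E$ in the ball

$$|\mathbf x-\mathbf b|^2+(s-\tfrac53a)^2<(\tfrac43a)^2.\tag{7.2}$$

For labels in $E$, the number per cell is therefore the usual oversampling rate in position and scale.

The lower bound below uses a test function of the kind that bounds the covering radius of a design; compare Fazekas and Levenshtein [4]. The upper bound follows the Poisson summation method of Daubechies [3, Chapter 3].

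**Theorem 6.** *There are absolute constants $c,C,\varepsilon_0>0$ with the following properties.*

*(a) If $\Lambda\subset\mathcal T$ carries an $\varepsilon$-resolution with $0<\varepsilon<\varepsilon_0$, then every cell contains at least $c\log^4(1/\varepsilon)$ points of $\Lambda$.*

*(b) Let $N\ge1$ and $s_j=e^{j/N}$. The labels $(s_j\mathbf k/N,\pm is_j)$, with $j\in\mathbb Z$, $\mathbf k\in\mathbb Z^3$ and weights $(s_j/N)^4I$, form an $\varepsilon$-resolution with $\varepsilon\le Ce^{-\pi N}$. Every cell contains at most $CN^4$ of them.*

*Proof:* (a) The maps $\mathbf F(z)\mapsto a^2\mathbf F(az+(\mathbf b,0))$ are unitary, so we may take $a=1$ and $\mathbf b=\mathbf 0$. By (7.1), the two sides of (2.3) differ by at most $\varepsilon\|\mathbf F\|\|\mathbf G\|$.

Apply this to the null fields with $g(\beta)=e^{-k^*\beta/2}$ and $g'(\beta)=e^{k^*\beta/2}$, where $k\in\mathbb C^2$. By (4.2), their squared norms are at most $\frac{\pi^2}{16}e^{|k|}$. Hence

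$$\Big|\int e^{i\operatorname{Im}k^*\beta}\,d\big(\nu_\alpha-\tfrac18\lambda_\alpha\big)(\beta)\Big|\le\varepsilon\,e^{|k|}.\tag{7.3}$$

Choose a real Schwartz function $\psi\ne0$ on $\mathbb C^2=\mathbb R^4$ with spectrum in the ball of radius $\frac12$. Put $\phi(\beta)=(R^2-|\beta|^2)\psi(\beta)^2$, with $R$ so large that $\int\phi\,d\lambda>0$. For $|\beta_0|\le\frac12$, let

$$\phi_\delta(\beta)=\phi\big((\beta-\beta_0)/\delta\big),\qquad\delta=2/\log(1/\varepsilon).$$

The spectrum of $\phi_\delta$ lies in the ball of radius $1/\delta$, and the $L^1$ norm of its Fourier transform is independent of $\delta$. Thus (7.3) gives

$$\int\phi_\delta\,d\nu_\alpha\ \ge\ \frac{\delta^4}8\Big(\int\phi\,d\lambda-o(1)\Big)-C\sqrt\varepsilon\ >\ 0$$

for small $\varepsilon$, uniformly in $\beta_0$ and $\alpha$.

But $\phi_\delta\le0$ outside the ball $|\beta-\beta_0|<R\delta$. This ball therefore has positive $\nu_\alpha$-measure, and so contains $W\alpha$ for some $z\in\Lambda$. There are at least $c\delta^{-4}$ disjoint balls of this radius in $\{|\beta|<\frac12\}$, which proves (a).

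(b) The count follows from (7.2). By symmetry and density, it suffices to estimate fields in $\mathcal H_+$ for which $\mathbf f$ is smooth and compactly supported in $C_+$. With $\omega=|\mathbf p|$, (2.1) takes the form

$$\mathbf F(\mathbf x,is)=(2\pi)^{-3/2}\int d^3\mathbf p\ e^{-i\mathbf p\cdot\mathbf x-s\omega}\,\mathbf A(\mathbf p),\qquad\|\mathbf F\|^2=\int\frac{d^3\mathbf p}{2\omega}\,|\mathbf A|^2.$$

Poisson summation gives

$$\Big(\frac sN\Big)^3\sum_{\mathbf k}|\mathbf F(s\mathbf k/N,is)|^2=\sum_{\mathbf l\in\mathbb Z^3}\int d^3\mathbf p\ e^{-s(|\mathbf p|+|\mathbf p+\mathbf q|)}\,\mathbf A(\mathbf p)^*\mathbf A(\mathbf p+\mathbf q),$$

where $\mathbf q=2\pi N\mathbf l/s$. Since $|\mathbf p|+|\mathbf p+\mathbf q|\ge|\mathbf q|$, the Schwarz inequality bounds the term with index $\mathbf l$ by

$$e^{-\pi N|\mathbf l|}\int d^3\mathbf p\ e^{-s\omega}|\mathbf A|^2.$$

Multiply by $s/N$, sum over $s=s_j$, and put $G(\omega)=N^{-1}\sum_j\omega s_je^{-\omega s_j}$. The weighted sum of samples then differs from $\int d^3\mathbf p\ G(2\omega)|\mathbf A|^2/(2\omega)$ by at most

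$$Ce^{-\pi N}\int\frac{d^3\mathbf p}{\omega}\,G(\omega)\,|\mathbf A|^2.$$

A second Poisson summation, now in $j$, gives

$$G(\omega)=\sum_{l\in\mathbb Z}\Gamma(1-2\pi ilN)\,\omega^{2\pi ilN},$$

where $\Gamma$ is Euler's function. Since $|\Gamma(1+it)|^2=\pi t/\sinh\pi t$, we have $|G(\omega)-1|\le Ce^{-\pi N}$ uniformly in $\omega$. This proves (b). ∎

For large $D$, the smallest error attainable with at most $D$ labels per cell thus lies between $e^{-CD^{1/4}}$ and $e^{-cD^{1/4}}$. Moving wavelets and positive matrix weights cannot improve on the order achieved by a scalar grid in $E$. We have not determined the best constant in the exponent.
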